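\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{The threshold for inelastic collapse of hard balls\\ in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider identical hard balls in $\mr^d$, $d\ge2$, colliding with restitution coefficient $r$. We show that the least number of balls that can collide infinitely often in finite time is of order $(1-r)^{-2/3}$ as $r\to1$, whereas on the line it is of order $(1-r)^{-1}$. The order is attained by a pulse running around a ring of balls. Below a threshold of the same order, we bound the total number of collisions uniformly in the initial data.
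\end{abstract}

\tableofcontents

\section{Introduction}

A system of inelastic hard balls can undergo infinitely many collisions in finite time, a singularity known as inelastic collapse. The closer the collisions are to elastic, the more balls this requires. We determine the order of the required number in every dimension $d\ge2$.

\textbf{The model and the results}. Take $N$ frictionless balls of unit mass and unit diameter in $\mr^d$, with centres $x_i$ and velocities $v_i$. They move freely until two of them meet. If $|x_i-x_j|=1$ and $u=-\lan x_i-x_j,v_i-v_j\ran>0$, the velocities jump to
\begin{align}\label{eq:law}
v_i+\lambda(x_i-x_j),\qquad v_j-\lambda(x_i-x_j),\qquad \lambda=\frac{1+r}{2}\,u.
\end{align}
Here $r\in(0,1]$ is the restitution coefficient, and $r=1$ is the elastic case. For $r<1$, call $N_d(r)$ the least $N$ for which some trajectory collapses. Our main result, Theorem \ref{thm:main}, gives for every $d\ge2$
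\begin{align}\label{eq:asympt}
96^{1/3}\le\liminf_{r\to1}\,(1-r)^{2/3}N_d(r)\le\limsup_{r\to1}\,(1-r)^{2/3}N_d(r)\le4\pi^{2/3}.
\end{align}
The two constants are about $4.58$ and $8.58$. Thus the parameter that governs collapse is $(1-r)N^{3/2}$. When it is at most $1/12$, Theorem \ref{thm:count} bounds the number of collisions over all time by $\exp(C_dN\log N)$.

\textbf{Motivation}. System \eqref{eq:law} is the basic microscopic model of a granular gas. Collapse stops event-driven simulations, and it is the main obstruction to defining the flow globally in time \cite{DV24a}. The first question is therefore for which $N$ and $r$ it can happen. Dolmaire and Vel\'azquez \cite{DV24a} list the critical coefficient for many particles as an open problem already on the line, and point out how little is known in higher dimension. In planar simulations the collapsing balls form nearly straight chains \cite{MY94}, which suggests using the one-dimensional theory as a guide.

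\textbf{Background}. Collapse was discovered on the line by Bernu and Mazighi \cite{BM90} and McNamara and Young \cite{MY92}. Three particles on a line are analysed in \cite{CGM95}; for four, see \cite{CDKK99,CD26}. For many particles, Benedetto and Caglioti \cite{BC99} proved that $(1-r)N_1(r)$ lies asymptotically between $2\log2$ and $2\pi$; see also \cite{CKZ22}. Collinear motions exist in every dimension, so their construction gives $N_d(r)=O((1-r)^{-1})$. We know of no better upper bound in the literature. The rigorous studies specific to $d\ge2$, by Zhou and Kadanoff \cite{ZK96} and by Dolmaire and Vel\'azquez \cite{DV24a,DV24b}, concern three balls.

For elastic balls, Vaserstein \cite{Vas79} and Illner \cite{Ill89} proved that the number of collisions is finite. Burago, Ferleger and Kononenko \cite{BFK98} bounded it by $(32N^{3/2})^{N^2}$, and Burdzy \cite{Bur22} by $\exp(C_dN\log N)$. Exponentially many collisions do occur \cite{BI21,Qiu26}. Serre \cite{Ser21} bounded the total variation of the velocities.

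\textbf{Novelty of this work}. The upper bound in \eqref{eq:asympt} comes from a mechanism that is absent on the line: a pulse circles a closed ring infinitely often while the ring contracts. For $r$ close to $1$, it produces collapse with far fewer balls than any collinear motion can. The lower bound shows that no other arrangement improves the exponent. Theorem \ref{thm:count} extends Burdzy's bound to inelastic collisions, in a range of $r$ of optimal order.

We do not identify the limiting constant in \eqref{eq:asympt}. We also do not claim that the ring collapses on a set of initial data of positive measure; see Remark \ref{rmk:open}.

\textbf{Method of proof}. For the lower bound, we measure velocities relative to their limit at the collapse time. The contact terms in the resulting energy balance have a sign, because the balls are convex. Testing the velocities against the centred configuration controls the sum of the impulses. Both devices are familiar for elastic balls \cite{Vas79,Ill89} and for reflected diffusions; see \cite{Tan79}, and \cite{CDFGGM} for particles with a prescribed mean. Here they combine into a discrete inequality for a damped oscillator.

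For the upper bound, we first freeze the contact directions along a regular polygon and solve the resulting linear problem exactly. Collision waves go back to \cite{BM90}, self-similar solutions built from eigenvectors are standard on the line \cite{BC99,CDKK99}, and the cyclic collision order for three balls appears in \cite{DV24a}. A Lyapunov--Perron argument then restores the curvature of the balls.

The collision count uses a finite version of the energy argument. As in \cite{Bur22}, we reduce to short time intervals in which only $O(N)$ pairs can meet.

\textbf{Organization of the paper}. Section \ref{sec:formal} explains the exponent by a formal computation. Section \ref{sec:setting} contains the definitions and statements, and Section \ref{sec:proof} the proofs. The perturbation lemma is proved in the Appendix.

\section{A formal computation}\label{sec:formal}

This section is heuristic, and nothing in it is used later.

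Place $N$ balls almost in contact along a circle. Their moment of inertia about the centre is $I\approx N^3/(4\pi^2)$. Suppose that the velocity has two components: a uniform contraction of norm $g$, and a pulse of speed $b$ passed from each ball to the next. Each collision transfers an impulse close to $b$, which lowers $g$ by $b/\sqrt I$. It also lowers $b^2+g^2$ by about $(1-r)b^2$. Treating the number of collisions as a continuous variable, we find
\begin{align*}
g'=-\frac{b}{\sqrt I},\qquad b'=\frac{g}{\sqrt I}-\frac{1-r}{2}\,b,\qquad\text{hence}\qquad g''+\frac{1-r}{2}\,g'+\frac gI=0.
\end{align*}
If this oscillator is underdamped, then $g$ changes sign and the ring opens. If it is overdamped, the contraction can go on forever. The transition is at $(1-r)\sqrt I=4$, that is, at $1-r=8\pi N^{-3/2}$. A pulse on a straight chain, by contrast, reaches the end after $N$ collisions.

\section{The setting and the main results}\label{sec:setting}

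\subsection{The particle system}

For $y=(y_1,\ldots,y_N)\in(\mr^d)^N$ we write $y_{ij}=y_i-y_j$, and $|y|$ for the Euclidean norm. Note that $|y_{ij}|\le\sqrt2|y|$ and $\sum_{i<j}|y_{ij}|^2\le N|y|^2$.

\begin{definition}
A trajectory consists of a finite or infinite sequence of times $t_0\le t_1\le\ldots$, of velocities $v^0,v^1,\ldots\in(\mr^d)^N$, and of a continuous path $x$, such that:
\begin{itemize}
\item $x$ has velocity $v^k$ on $(t_k,t_{k+1})$, and $|x_{ij}(t)|\ge1$ for all $t$ and all $i\ne j$;
\item for each $k\ge1$ there is a pair $\{i,j\}$ with $|x_{ij}(t_k)|=1$ and $u_k:=-\lan x_{ij}(t_k),v^{k-1}_{ij}\ran>0$, and $v^k$ is obtained from $v^{k-1}$ by applying \eqref{eq:law} to this pair, with impulse $\lambda_k=(1+r)u_k/2$.
\end{itemize}
The trajectory collapses if the sequence $(t_k)$ is infinite and bounded.
\end{definition}

In a formula about the $k$-th collision, $i$ and $j$ always denote the colliding balls. Allowing equal times only strengthens Theorems \ref{thm:necessary} and \ref{thm:count}; the trajectory in Theorem \ref{thm:ring} has distinct collision times. Balls at rest can be added far from a collapsing system, so collapse is possible exactly when $N\ge N_d(r)$.

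\subsection{The main results}

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $r\in(0,1)$,
\begin{align*}
96^{1/3}\Big(\frac{r}{1-r}\Big)^{2/3}<N_d(r)<\Big(4\pi\,\frac{1+r}{1-r}\Big)^{2/3}+3.
\end{align*}
\end{theorem}

For instance, $458\le N_d(0.999)\le860$. Theorem \ref{thm:main} is an immediate consequence of the next two results.

\begin{theorem}\label{thm:necessary}
Let $d\ge1$ and $r\in(0,1)$, and take a collapsing trajectory. Consider the graph of the pairs that collide infinitely often, and a connected component of it with $n\ge2$ balls. The centres of these balls have limits at the collapse time, and the moment of inertia $I$ of the limits about their barycentre satisfies
\begin{align*}
\frac{8r^2}{(1-r)^2}\le I\le\frac{n^3-n}{12}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:ring}
Let $d\ge2$, $r\in(0,1)$ and
\begin{align}\label{eq:ringN}
N\ge\Big(4\pi\,\frac{1+r}{1-r}\Big)^{2/3}+2.
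\end{align}
Then there is a collapsing trajectory of $N$ balls whose centres converge to the vertices of a regular $N$-gon of side $1$. The pairs $\{1,2\},\{2,3\},\ldots,\{N,1\}$ collide in cyclic order at strictly increasing times. At each collision time only the colliding pair is in contact, and between collisions no pair is.
\end{theorem}

Below the threshold we also have a uniform estimate.

\begin{theorem}\label{thm:count}
Let $d\ge1$, $N\ge2$ and $0\le1-r\le\frac1{12}N^{-3/2}$. Then every trajectory has at most $(6N)^{4^{d+1}N}$ collisions.
\end{theorem}

\begin{remark}
Since $I\le n\rho^2/2$, where $\rho$ is the diameter of the set of limiting centres, Theorem \ref{thm:necessary} gives $\rho\sqrt n\ge4r/(1-r)$. Hence a collapsing cluster with $n=O((1-r)^{-2/3})$ must have diameter of order $n$.
\end{remark}

\begin{remark}\label{rmk:open}
The collisions in Theorem \ref{thm:ring} are binary, isolated and transversal, so any finite number of them persists under small changes of the initial data. Under \eqref{eq:ringN}, the number of collisions is therefore unbounded even after a null set of data is discarded. In this sense too, the order $N^{-3/2}$ in Theorem \ref{thm:count} is optimal. The order of the threshold for collapse on a set of positive measure is a different question, which we do not settle.
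\end{remark}

\section{The proof}\label{sec:proof}

\subsection{The strategy}

We proceed in four steps.
\begin{itemize}
\item We record an energy identity and bound the sum of the impulses.
\item We apply the identity to the limiting velocity of a collapse, which gives Theorem \ref{thm:necessary}.
\item We construct the ring, first with frozen contact directions and then for true balls, which gives Theorem \ref{thm:ring}.
\item We apply the identity to the velocity during a group of weak collisions, which gives Theorem \ref{thm:count}.
\end{itemize}

\subsection{A priori estimates}

The collision law gives
\begin{align}\label{eq:basic}
\lan x_{ij}(t_k),v^k_{ij}\ran=ru_k,\qquad|v^k-v^{k-1}|=\sqrt2\,\lambda_k,\qquad u_k\le2\lambda_k.
\end{align}
Fix any $v^*\in(\mr^d)^N$ and put $w^k=v^k-v^*$. Since $|v^k|^2-|v^{k-1}|^2=2\lambda_k(\lambda_k-u_k)$, we have
\begin{align}\label{eq:energy}
|w^{k-1}|^2-|w^k|^2=(1-r)u_k\lambda_k+2\lambda_k\lan x_{ij}(t_k),v^*_{ij}\ran.
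\end{align}
In particular $|v^k|$ is non-increasing.

A \emph{string} is a finite set of consecutive collisions $k_1,\ldots,k_2$. Its impulse is $\Lambda=\sum_{k=k_1}^{k_2}\lambda_k$, its duration is $T=t_{k_2}-t_{k_1}$, and its velocities are $v^{k_1-1},\ldots,v^{k_2}$. For elastic collisions, part (i) of the next lemma is, up to the constant, an estimate of Serre \cite{Ser21}. We prove it with a functional of interaction Morawetz type.

\begin{lemma}\label{lem:impulse}
Take a string of a trajectory of at most $N$ balls, whose velocities have norm at most $\bar v$.
\begin{enumerate}
\item[(i)] We have $\Lambda\le N^{3/2}\bar v$.
\item[(ii)] If the velocities are within distance $\bar w$ of some $v^*$, then $\Lambda\le(N^{3/2}+NT\bar v/2)\,\bar w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(x)=\sum_{l<m}|x_{lm}|$, so that $|\nabla\Phi|\le N^{3/2}$. We follow the quantity $G=\lan\nabla\Phi(x),w\ran$, where $w=v-v^*$. At the $k$-th collision it jumps by
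\begin{align*}
2\lambda_k+\lambda_k\sum_{l\ne i,j}\Big\lan x_{il}-x_{jl},\frac{x_{il}}{|x_{il}|}-\frac{x_{jl}}{|x_{jl}|}\Big\ran\ge2\lambda_k,
\end{align*}
because $y\mapsto y/|y|$ is monotone. Between collisions,
\begin{align*}
\dot G=\sum_{l<m}\frac{\lan\Pi_{lm}v_{lm},w_{lm}\ran}{|x_{lm}|},
\end{align*}
where $\Pi_{lm}$ is the orthogonal projection onto $x_{lm}^\perp$. If $v^*=0$, then $\dot G\ge0$ and $|G|\le N^{3/2}\bar v$, which gives (i). In general $\dot G\ge-N\bar v\bar w$ and $|G|\le N^{3/2}\bar w$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:inertia}
Let $y_1,\ldots,y_n\in\mr^d$ have sum zero. If $|y_{ij}|\le\ell$ on the edges of a connected graph on $\{1,\ldots,n\}$, then $|y|^2\le\ell^2(n^3-n)/12$.
\end{lemma}

\begin{proof}
Number the vertices so that $\{1,\ldots,m\}$ is connected for every $m$. The graph distances from $m$ to the earlier vertices, in increasing order, are at most $1,2,\ldots,m-1$. Hence
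\begin{align*}
n|y|^2=\sum_{i<j}|y_{ij}|^2\le\ell^2\sum_{m=1}^n\sum_{l=1}^{m-1}l^2=\ell^2\,\frac{n^2(n^2-1)}{12}.
\end{align*}
\end{proof}

\subsection{The necessary condition}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
After finitely many collisions, the balls of the chosen component collide only among themselves, and only in pairs that collide infinitely often. We discard the earlier collisions and the other balls. Let $t_*=\lim t_k$. By Lemma \ref{lem:impulse}(i), $\sum\lambda_k<\infty$. Hence $v^k$ has a limit $v^*$, and $x(t_k)$ has a limit $z$. We translate so that $\sum z_i=0$, and then $I=|z|^2$.

If $\{i,j\}$ collides infinitely often, then $|z_{ij}|=1$. Moreover $\lan z_{ij},v^*_{ij}\ran=0$, because $u_k\to0$. Lemma \ref{lem:inertia} already gives the upper bound on $I$.

\textbf{The sign of the contact term}. We have $x_{ij}(t_k)=z_{ij}-(t_*-t_k)(v^*_{ij}+o(1))$, and so
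\begin{align}\label{eq:sign}
\lan x_{ij}(t_k),v^*_{ij}\ran=-(t_*-t_k)\,|v^*_{ij}|\,\big(|v^*_{ij}|+o(1)\big)\le0
\end{align}
for large $k$, whether or not $v^*_{ij}$ vanishes. Fix $\beta\in(0,1)$. Choose $k_0$ so that \eqref{eq:sign} and $\lan x_{ij}(t_k),z_{ij}\ran\ge\beta$ hold at every collision $k\ge k_0$.

\textbf{The two components of the velocity}. Write
\begin{align*}
w^k=v^k-v^*=p^k-g_k\,\frac{z}{\sqrt I},\qquad p^k\perp z,\qquad b_k=|p^k|.
\end{align*}
Both $b_k$ and $g_k$ tend to $0$. For $k\ge k_0$,
\begin{align}\label{eq:g}
g_{k-1}-g_k=\frac{\lambda_k\lan x_{ij}(t_k),z_{ij}\ran}{\sqrt I}\ge\frac{\beta\lambda_k}{\sqrt I}.
\end{align}
Thus $g_k$ decreases strictly, and $g_k>0$. By \eqref{eq:basic} and \eqref{eq:sign},
\begin{align}\label{eq:u}
ru_k=\lan x_{ij}(t_k),p^k_{ij}\ran-\frac{g_k}{\sqrt I}\lan x_{ij}(t_k),z_{ij}\ran+\lan x_{ij}(t_k),v^*_{ij}\ran\le\sqrt2\,b_k.
\end{align}
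We sum \eqref{eq:energy} over the collisions after $k$ and use \eqref{eq:sign}, \eqref{eq:g} and \eqref{eq:u}. For all $k\ge k_0$ this gives
\begin{align}\label{eq:osc}
b_k^2+g_k^2\le\kappa\sum_{l>k}b_l\,(g_{l-1}-g_l),\qquad\kappa=\frac{\sqrt{2I}\,(1-r)}{\beta r}.
\end{align}

\textbf{The damping condition}. Let $B_k=\sup_{l\ge k}b_l$. Applying \eqref{eq:osc} at each index $l\ge k$ gives $B_k^2\le\kappa B_kg_k$. So $\sigma=\sup_{k\ge k_0}b_k/g_k$ is finite. Since $g_l(g_{l-1}-g_l)\le(g_{l-1}^2-g_l^2)/2$, a second use of \eqref{eq:osc} gives
\begin{align*}
b_k^2+g_k^2\le\frac{\kappa\sigma}{2}\,g_k^2,\qquad\text{hence}\qquad\sigma^2+1\le\frac{\kappa\sigma}{2}.
\end{align*}
This forces $\kappa\ge4$. Letting $\beta\to1$, we obtain $I\ge8r^2/(1-r)^2$.
\end{proof}

\subsection{The collapsing ring}

It is enough to work in the plane. We identify it with $\mathbb C$, with its real scalar product. Put
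\begin{align*}
a=\frac{1-r}{1+r}\in(0,1),\qquad\theta=\frac{2\pi}{N},\qquad\omega=e^{\mathrm i\theta},\qquad c=\cos\theta.
\end{align*}
Condition \eqref{eq:ringN} reads $N\ge N_0+2$, where $N_0=(4\pi/a)^{2/3}>5$. Thus $c>0$. Also $(N/N_0)^{3/2}\ge1+2/N$, that is,
\begin{align}\label{eq:a}
a\ge4\pi N^{-3/2}\Big(1+\frac2N\Big).
\end{align}

Indices of balls are taken modulo $N$. The limiting configuration will be $z_j=\omega^j/(\omega-1)$, for which $z_{j+1}-z_j=\omega^j$. We call the pair $\{j,j+1\}$ contact $j$. Let $e_j\in\mathbb C^N$ have entry $\omega^j$ in position $j+1$, entry $-\omega^j$ in position $j$, and zeros elsewhere. Then
\begin{align}\label{eq:gram}
\lan e_j,e_j\ran=2,\qquad\lan e_j,e_{j\pm1}\ran=-c,\qquad\lan e_j,e_l\ran=0\ \text{ otherwise}.
\end{align}
The isometry $(Sy)_j=\omega^{-1}y_{j+1}$ is a rotation followed by a relabelling, so it maps trajectories to trajectories. It satisfies $Sz=z$ and $Se_j=e_{j-1}$.

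\subsubsection{Frozen contact directions}

For a small displacement $Y$ from $z$, the gap at contact $j$ is $\lan e_j,Y\ran$ to first order. The next lemma describes a motion in this approximation. It starts just after a collision at contact $0$, has its next collision at contact $1$ at time $1$, and is then a scaled and rotated copy of its initial state.

\begin{lemma}\label{lem:frozen}
There exist $0<q<\mu<1$ and $Y^*,V^*\in\mathbb C^N$ such that
\begin{align}\label{eq:selfsim}
S(Y^*+V^*)=qY^*,\qquad S(V^*+\mu e_1)=\mu V^*,
\end{align}
and such that $h_j=\lan e_j,Y^*\ran$ and $s_j=\lan e_j,V^*\ran$ satisfy:
\begin{enumerate}
\item[(i)] $h_0=0$ and $s_0>0$;
\item[(ii)] $h_1+s_1=0$ and $-\frac{1+r}{2}s_1=\mu$;
\item[(iii)] $h_j+\tau s_j>0$ for $2\le j\le N-1$ and $0\le\tau\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in(0,1)$ define
\begin{align*}
U(m)=-\sum_{l\ge1}m^le_l=-\frac1{1-m^N}\sum_{l=1}^Nm^le_l,\qquad D(m)=\frac{2-c(m+m^{-1})}{1-m^N},
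\end{align*}
and
\begin{align*}
f(m)=D(m)+\frac cm-1=1-cm+D(m)m^N.
\end{align*}
The first series shows that
\begin{align}\label{eq:Ushift}
U(m)+me_1=mS^{-1}U(m).
\end{align}
From \eqref{eq:gram} we compute
\begin{align}
\begin{aligned}\label{eq:Uprod}
&\lan e_j,U(m)\ran=-D(m)m^j,\qquad2\le j\le N-1,\\
&\lan e_1,U(m)\ran=-D(m)m-c=-m(1+f(m)),\\
&\lan e_0,U(m)\ran=-D(m)m^N+cm=1-f(m).
\end{aligned}
\end{align}

\textbf{Two solutions of $f=a$}. For $y>0$ we have
\begin{align*}
f(e^{-y})=c\sinh y+(1-c\cosh y)\coth\frac{Ny}{2}.
\end{align*}
Take $y=\theta/\sqrt N=2\pi N^{-3/2}$ and $m_0=e^{-y}$. Then $c\cosh y\le e^{-\theta^2/2}e^{y^2/2}<1$. We use $c\sinh y\le cy\cosh y\le y$, together with $0<1-c\cosh y\le\theta^2/2$ and $\coth s\le1/s+s/3$. By \eqref{eq:a},
\begin{align*}
f(m_0)\le y+\frac{\theta^2}{2}\Big(\frac2{Ny}+\frac{Ny}{6}\Big)=4\pi N^{-3/2}\Big(1+\frac{\pi^2}{6N}\Big)<a.
\end{align*}
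On the other hand, $f(m)\to1>a$ as $m\to0$, and $f(m)\to+\infty$ as $m\to1$. So there are $q<m_0<\mu$ in $(0,1)$ with $f(q)=f(\mu)=a$. The numerator of $D$ is increasing on $(0,1)$ and positive at $m_0$, so $D(\mu)>0$.

\textbf{The solution}. Set
\begin{align*}
\nu=\frac q\mu\in(0,1),\qquad V^*=U(\mu),\qquad Y^*=\frac{U(q)-U(\mu)}{1-\nu}.
\end{align*}
The second identity in \eqref{eq:selfsim} is \eqref{eq:Ushift} with $m=\mu$. The first also follows from \eqref{eq:Ushift}:
\begin{align*}
qS^{-1}Y^*=\frac{U(q)+qe_1-\nu\,(U(\mu)+\mu e_1)}{1-\nu}=Y^*+V^*.
\end{align*}
By \eqref{eq:Uprod}, we have $h_0=0$, $s_0=1-a>0$, and $s_j<0$ for $1\le j\le N-1$. Moreover $s_1=-\mu(1+a)=-2\mu/(1+r)$. Taking the scalar product of the last display with $e_j$ gives
\begin{align*}
h_j+s_j=qh_{j-1}.
\end{align*}
For $j=1$ this completes (ii). By induction it also gives $h_j=qh_{j-1}-s_j>0$ for $1\le j\le N-1$. So (iii) holds at $\tau=0$ and at $\tau=1$, and hence in between.
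\end{proof}

\subsubsection{The true dynamics}

We need the following form of the stable manifold theorem. It assumes neither stability nor hyperbolicity of the fixed point.

\begin{lemma}\label{lem:perron}
Let $F$ be a $C^2$ map from a neighbourhood of $(\xi^*,0)$ in $\mr^p\times\mr$ to $\mr^p$, with $F(\xi^*,0)=\xi^*$, and let $q\in(0,1)$. There is $C>0$ such that, for every small $\eta_0>0$, some sequence $(\xi^k)_{k\ge0}$ satisfies
\begin{align*}
\xi^{k+1}=F(\xi^k,\eta_0q^k),\qquad|\xi^k-\xi^*|\le C\eta_0,\qquad k\ge0.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Define
\begin{align*}
H_j(Y,\eta)=\lan e_j,Y\ran+\frac\eta2|Y_{j+1}-Y_j|^2.
\end{align*}
If $x=z+\eta Y$, then $|x_{j+1}-x_j|^2=1+2\eta H_j(Y,\eta)$.

\textbf{The rescaled collision map}. Since $h_1+s_1=0$ and $s_1\ne0$, the equation $H_1(Y+\tau V,\eta)=0$ defines a smooth function $\tau(Y,V,\eta)$ near $(Y^*,V^*,0)$, equal to $1$ at that point. Put
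\begin{align*}
\hat Y=Y+\tau(Y,V,\eta)V,\qquad\mathbf n=\omega+\eta(\hat Y_2-\hat Y_1),\qquad\lambda=-\frac{1+r}{2}\lan\mathbf n,V_2-V_1\ran.
\end{align*}
Then $|\mathbf n|=1$. Let $\hat V$ be obtained from $V$ by adding $\lambda\mathbf n$ to $V_2$ and subtracting it from $V_1$. At $(Y^*,V^*,0)$ we have $\lambda=\mu>0$ and $\hat V=V^*+\mu e_1$. By \eqref{eq:selfsim}, the smooth map
\begin{align*}
F(Y,V,\eta)=\big(q^{-1}S\hat Y,\ \mu^{-1}S\hat V\big)
\end{align*}
therefore satisfies $F(Y^*,V^*,0)=(Y^*,V^*)$.

\textbf{The trajectory}. Take $\eta_0>0$ small, and let $(Y^k,V^k)$ be the sequence given by Lemma \ref{lem:perron}. Write $\eta_k=\eta_0q^k$, $\tau_k=\tau(Y^k,V^k,\eta_k)$ and $\nu=q/\mu$. For $k\ge1$ set $t_{k+1}=t_k+\eta_0\nu^k\tau_k$, with $t_1=0$, and
\begin{align*}
x(t_k+\eta_0\nu^k\tau)=S^{-k}\big(z+\eta_k(Y^k+\tau V^k)\big),\qquad0\le\tau\le\tau_k.
\end{align*}
By the definition of $F$, this path is continuous. Its velocity on $(t_k,t_{k+1})$ is $\mu^kS^{-k}V^k$. At time $t_{k+1}$ the velocity jumps according to \eqref{eq:law} at contact $k+1$, with positive impulse.

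\textbf{No other contacts}. Fix $k\ge1$ and apply $S^k$. The triple $(Y^k,V^k,\eta_k)$ is within $O(\eta_0)$ of $(Y^*,V^*,0)$, uniformly in $k$. So for small $\eta_0$ the functions $\phi_j(\tau)=H_j(Y^k+\tau V^k,\eta_k)$ are uniformly $C^1$-close to $h_j+\tau s_j$, and $\tau_k$ is close to $1$. We check each pair on $[0,\tau_k]$.
\begin{itemize}
\item We have $\phi_0(0)=0$, because of the preceding collision, and $\phi_0'>0$ by Lemma \ref{lem:frozen}(i).
\item We have $\phi_1(\tau_k)=0$, and $\phi_1'<0$ by Lemma \ref{lem:frozen}(ii).
\item For $2\le j\le N-1$, we have $\phi_j>0$ by Lemma \ref{lem:frozen}(iii).
\item Non-adjacent vertices of the polygon are at distance greater than $1$, and $x$ stays within $O(\eta_0)$ of $z$.
\end{itemize}
Hence the balls never overlap, and they touch only at the prescribed collisions. Finally, $\sum\nu^k\tau_k<\infty$ because $\nu<1$, and $x(t_k)\to z$. Starting the motion at any time in $(t_1,t_2)$ gives the required trajectory.
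\end{proof}

\subsection{The number of collisions}

Throughout this subsection $1-r\le N^{-3/2}/12$. We consider a trajectory of $n\le N$ balls with finitely many collisions; an infinite one is handled through its initial segments. We work in the frame where $\sum v_i=0$, and put $\bar v=|v^0|$. We may assume $\bar v>0$. By \eqref{eq:energy}, Lemma \ref{lem:impulse}(i) and $u_k\le\sqrt2\,\bar v$,
\begin{align}\label{eq:speed}
\bar v^2\ge|v^k|^2\ge\big(1-\sqrt2(1-r)N^{3/2}\big)\bar v^2\ge\bar v^2/2\qquad\text{for all }k.
\end{align}

Suppose that $v^*$ and $v^l$ are velocities of a string with impulse $\Lambda$, and that $k$ is a collision of this string. Summing the jumps and using \eqref{eq:basic}, we get
\begin{align}\label{eq:graze}
|v^l-v^*|\le\sqrt2\,\Lambda,\qquad|v^l_{ij}-v^*_{ij}|\le2\Lambda,\qquad|\lan x_{ij}(t_k),v^*_{ij}\ran|\le4\Lambda.
\end{align}
Let $\delta=1/(8N^3)$. We call a string \emph{weak} if $\Lambda\le\delta\bar v$. We call it \emph{short} if it is weak and $T\bar v\le1/3$. Both properties pass to substrings.

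\subsubsection{Short strings}

\begin{lemma}\label{lem:blocks}
Let a short string be the union of $M$ consecutive blocks, each containing a collision of every pair that collides in the string. Then $M\le128N^3$.
\end{lemma}

\begin{proof}
Let $B$ be a block of least impulse $\Lambda_B$, so that $M\Lambda_B\le\Lambda$. Let $v^*$ be the velocity just before the first collision of $B$. Put $w^k=v^k-v^*$, and let $\bar w>0$ be the maximum of $|w^k|$ over the velocities of the string. Lemma \ref{lem:impulse}(ii) and \eqref{eq:graze} give
\begin{align}\label{eq:LW}
\Lambda\le2N^{3/2}\bar w,\qquad T\bar w\le\frac{\sqrt2\,\delta}{3}.
\end{align}

Consider a pair $\{i,j\}$ that collides in the string. Between collisions,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\lan x_{ij},v^*_{ij}\ran=|v^*_{ij}|^2+\lan w_{ij},v^*_{ij}\ran\ge-\frac{|w_{ij}|^2}{4}\ge-\frac{\bar w^2}{2}.
\end{align*}
The pair collides in $B$, and at each such collision $|\lan x_{ij},v^*_{ij}\ran|\le4\Lambda_B$ by \eqref{eq:graze}. With $\zeta=4\Lambda_B+T\bar w^2/2$, it follows that
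\begin{align*}
\lan x_{ij}(t_k),v^*_{ij}\ran\le\zeta\ \text{ for $k$ before $B$},\qquad\lan x_{ij}(t_k),v^*_{ij}\ran\ge-\zeta\ \text{ for $k$ in or after $B$}.
\end{align*}
Also $u_k\le\sqrt2\,|w^k-w^{k-1}|\le3\bar w$ by \eqref{eq:basic}. We now sum \eqref{eq:energy} backward and forward from the start of $B$, where $w=0$. In both directions we obtain $|w^k|^2\le\Lambda(3(1-r)\bar w+2\zeta)$. By \eqref{eq:LW},
\begin{align*}
\bar w^2\le6(1-r)N^{3/2}\bar w^2+2N^{3/2}T\bar w^3+16N^{3/2}\bar w\Lambda_B\le\frac{\bar w^2}{2}+\frac{\bar w^2}{4}+16N^{3/2}\bar w\Lambda_B.
\end{align*}
Hence $\bar w\le64N^{3/2}\Lambda_B$, and $M\Lambda_B\le\Lambda\le128N^3\Lambda_B$.
\end{proof}

\begin{lemma}\label{lem:short}
A short string has at most $L=(129N^3)^{4^dN/2}$ collisions.
\end{lemma}

\begin{proof}
Let $L_m$ be the largest length of a short string in which at most $m$ distinct pairs collide, so that $L_0=0$. Cut such a string, from left to right, into minimal blocks containing all its pairs, and a remainder that misses some pair. A minimal block without its last collision also misses some pair. By Lemma \ref{lem:blocks},
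\begin{align*}
L_m+1\le(128N^3+1)(L_{m-1}+1),\qquad\text{so}\qquad L_m\le(129N^3)^m.
\end{align*}
Two balls that collide during a short string have centres at distance at most $1+\sqrt2\,T\bar v\le3/2$ at its first collision time. All the partners of a given ball then lie inside the concentric ball of radius $2$. Comparing volumes, there are at most $4^d$ of them. So at most $4^dN/2$ pairs collide.
\end{proof}

\subsubsection{Reduction to short strings}

We call a string \emph{split} if the balls can be divided into two non-empty groups with no collision between the groups during the string.

\begin{lemma}\label{lem:decomp}
The sequence of collisions can be cut into at most $Q=9N^7$ strings, each of which is a single collision, a short string or a split string.
\end{lemma}

\begin{proof}
Going from left to right, take alternately a maximal weak string, possibly empty, and a single collision. Each weak string and the collision after it have total impulse greater than $\delta\bar v$. By Lemma \ref{lem:impulse}(i), we obtain at most $8N^{9/2}$ single collisions and at most $8N^{9/2}+1$ weak strings.

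Fix one of these weak strings, and let $v^*$ be its first velocity. Call a pair \emph{fast} if $|v^*_{ij}|^2\ge6\bar v^2/N^3$. The graph of the pairs that are not fast is disconnected. Otherwise Lemma \ref{lem:inertia} would give $|v^*|^2<\bar v^2/2$, contradicting \eqref{eq:speed}.

Suppose that a fast pair collides at times $t'\le t''$ within the string. By \eqref{eq:graze}, its relative velocity stays within $2\delta\bar v\le|v^*_{ij}|/2$ of $v^*_{ij}$, and
\begin{align*}
8\delta\bar v\ge\lan x_{ij}(t'')-x_{ij}(t'),v^*_{ij}\ran\ge(t''-t')\,\frac{|v^*_{ij}|^2}{2}\ge(t''-t')\,\frac{3\bar v^2}{N^3}.
\end{align*}
Thus $(t''-t')\bar v\le1/3$.

Now cut the string just before the first collision, and just after the last collision, of each fast pair. This gives at most $N^2-N+1$ pieces. A piece that contains a collision of a fast pair is short, by the last estimate. Every other piece is split. Altogether we have at most $(8N^{9/2}+1)(N^2-N+2)\le9N^7$ strings.
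\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We show by induction on $n\le N$ that $n$ balls have at most $Q^{n-1}L$ collisions. One ball has none. Let $n\ge2$. A split string consists of the collisions of two trajectories, with $n_1$ and $n_2$ balls, where $n_1+n_2=n$. If one group is a single ball, the string has at most $Q^{n-2}L$ collisions. Otherwise it has at most $2Q^{n-3}L\le Q^{n-2}L$. Single collisions and short strings obey the same bound, by Lemma \ref{lem:short}. Lemma \ref{lem:decomp} then completes the induction. Finally,
\begin{align*}
Q^{N-1}L\le(6N)^{7N+\frac32\,4^dN}\le(6N)^{4^{d+1}N}.
\end{align*}
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem:perron}}

We use the Lyapunov--Perron method. Assume $\xi^*=0$, and write $F(\xi,\eta)=A\xi+R(\xi,\eta)$ with $A=\partial_\xi F(0,0)$. Near the origin,
\begin{align}\label{eq:R}
|R(0,\eta)|\le C_0|\eta|,\qquad\|\partial_\xi R(\xi,\eta)\|\le C_0(|\xi|+|\eta|).
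\end{align}
Choose $\rho\in(q,1)$ that is not the modulus of an eigenvalue of $A$. Let $P_-$ and $P_+$ be the spectral projections for the eigenvalues of modulus below and above $\rho$. The matrix $A$ is invertible on the range of $P_+$, and there are $\gamma<1$ and $C_1$ such that
\begin{align*}
\|A^kP_-\|\le C_1(\gamma\rho)^k,\qquad\|A^{-k}P_+\|\le C_1(\gamma/\rho)^k,\qquad k\ge0.
\end{align*}
Consider the Banach space of sequences $\psi=(\psi^k)_{k\ge0}$ with finite norm $\|\psi\|=\sup_k\rho^{-k}|\psi^k|$. On it define
\begin{align*}
(\Gamma\psi)^k=\sum_{0\le l<k}A^{k-1-l}P_-\psi^l-\sum_{l\ge k}A^{k-1-l}P_+\psi^l.
\end{align*}
The bounds above show that $\Gamma$ is a bounded operator, and $(\Gamma\psi)^{k+1}=A(\Gamma\psi)^k+\psi^k$. It is therefore enough to find a small fixed point of
\begin{align*}
\Psi(\xi)=\Gamma\big[(R(\xi^k,\eta_0q^k))_{k\ge0}\big].
\end{align*}
Put $C=2C_0\|\Gamma\|$. Since $q<\rho$, \eqref{eq:R} gives $\|\Psi(0)\|\le C\eta_0/2$. On the ball $\|\xi\|\le C\eta_0$, the Lipschitz constant of $\Psi$ is at most $C_0\|\Gamma\|(C+1)\eta_0$, which is below $1/2$ for small $\eta_0$. So $\Psi$ maps this ball into itself and has a fixed point there. \qed

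\end{document}
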